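# Peaks, stability, and generic limits of heterogeneous elastic wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider closed planar wires whose bending stiffness depends on a mobile density. For small diffusivity this model has equilibria with many density peaks. We determine how many peaks a stable equilibrium can have. For a monotone or single-well stiffness, zero spontaneous curvature, and any diffusivity, a stable locally convex wire of rotation index $\omega$ has at most $\omega+3$ peaks, and this is sharp for every $\omega\ge1$. In particular, stable embedded wires have at most four peaks. We also prove that generic solutions of the gradient flow avoid unstable equilibria. For analytic stiffness, the bound therefore applies to the limit of a generic convex initial datum. Finally, minimizers of rotation index one are strictly convex for every stiffness, but they may have no symmetry at all.

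## 1. Introduction

A membrane whose stiffness depends on its composition can save energy by moving soft material to the places where it is strongly bent. This feedback creates patterns, and a basic question is which of them persist. We study it in the one-dimensional Canham–Helfrich model of [2, 6].

A closed curve $\gamma$ of length $L$ and rotation index $\omega$ is described by its inclination angle $\theta$ and carries a density $\rho$. We write $\mathbb T=\mathbb R/L\mathbb Z$ and
$$T=(\cos\theta,\sin\theta),\qquad N=(-\sin\theta,\cos\theta),\qquad \kappa=\theta_s .$$
Given a smooth stiffness $\beta\colon\mathbb R\to(0,\infty)$, a diffusivity $\mu>0$, and a spontaneous curvature $c_0\in\mathbb R$, the energy is
$$\mathcal E(\theta,\rho)=\frac12\int\big(\beta(\rho)(\kappa-c_0)^2+\mu\rho_s^2\big)\,ds. \tag{1.1}$$
Integrals are over $\mathbb T$ unless indicated otherwise. For a mean density $\nu\in\mathbb R$, the admissible set $\mathcal A$ consists of all pairs with $(\theta-2\pi\omega s/L,\rho)\in H^1(\mathbb T;\mathbb R^2)$ and
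$$\mathcal G(\theta,\rho):=\Big(\int T\,ds,\ \int\rho\,ds-\nu L\Big)=0 .$$
In terms of the bending moment $m=\beta(\rho)(\kappa-c_0)$, the constrained $L^2$-gradient flow reads
$$\theta_t=m_s-\lambda\cdot N,\qquad \rho_t=\mu\rho_{ss}-\tfrac12\beta'(\rho)(\kappa-c_0)^2-\lambda_\rho, \tag{1.2}$$
where
$$\lambda=\Big(\int N\otimes N\,ds\Big)^{-1}\int\kappa m\,T\,ds,\qquad \lambda_\rho=-\frac1{2L}\int\beta'(\rho)(\kappa-c_0)^2ds. \tag{1.3}$$

The stationary solutions are the constrained critical points of $\mathcal E$. We call them *equilibria* and call $\lambda\in\mathbb R^2$ their *force*. The Morse index of an equilibrium is denoted by $\operatorname{ind}$, see Section 2.1. An equilibrium is *stable* if $\operatorname{ind}=0$, so local minimizers are stable. A *peak* is a strict local maximum of $\rho$ on $\mathbb T$.

### 1.1. Previous work

Brazda, Jankowiak, Schmeiser, and Stefanelli [2] showed that, for suitable $\beta$, equilibria of higher and higher wave number bifurcate from the circle as $\mu$ decreases. The flow was introduced by Dall'Acqua, Langer, and Rupp [6], and its qualitative properties were studied by these authors and Jankowiak [5].

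Let $\mathcal M$ be the set of pairs in $\mathcal A$ for which $(\theta-2\pi\omega s/L,\rho)$ is smooth on $\mathbb T$. With the $C^\infty$ topology, it is a complete metric space. We use the following results, see [6] and [5, Theorems 1.1 and 1.3].

**Theorem 1.1.** *For each initial datum in $\mathcal M$, (1.2) has a unique global solution. It lies in $C^0([0,\infty);C^2)$ and is smooth for $t>0$. On compact time intervals it depends continuously on the datum in $C^1$. If $\beta$ is real analytic, it converges in $C^2$ to an equilibrium. If $c_0=0$, the condition $\kappa>0$ is preserved.*

In [5], the limit is identified in several regimes where it has constant density. For small $\mu$, the computations there produce pentagonal and decagonal limits, using a scheme that enforces rotational symmetry. They leave open which patterns a typical solution can reach. For a related model with a concentration-dependent spontaneous curvature, stable and metastable multi-domain states are studied in [15].

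For constant stiffness, the stable closed planar curves are the circles and the once covered figure eight, see [10, 12]. That theory relies on the periodic structure of elasticae, which is not available here when $\lambda\ne0$. For scalar problems on an interval, stability forces monotonicity, also under a mass constraint [3, 4, 7]. Our results are a counterpart of these theorems for (1.1).

### 1.2. Main results and structure of the article

Our main hypothesis is that $\beta$ is monotone or has a single well:
$$\text{there is }x_0\in[-\infty,\infty]\text{ with }\beta'<0\text{ on }(-\infty,x_0)\text{ and }\beta'>0\text{ on }(x_0,\infty). \tag{H}$$
This covers every strictly convex $\beta$, in particular the exponential and quadratic laws used in the computations of [5]. No restriction is placed on $\mu$, $\nu$, or the energy.

**Theorem 1.2 (Sharp bound for stable equilibria).** *Let $c_0=0$ and $\omega\geq1$, and assume (H).*

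1. *An equilibrium with $\kappa\ge0$ and $n$ peaks satisfies $\operatorname{ind}\ge n-\omega-3$. If it is stable, it has at most $\omega+3$ peaks.*
2. *A stable embedded equilibrium is strictly convex and has at most four peaks. If it has a mirror symmetry, it has at most three. If it has a $k$-fold rotational symmetry with $k\ge2$, then either it is a circle with constant density, or $k=2$ and it has exactly two peaks.*
3. *For every $\omega\ge1$ there are $L$, $\nu$, $\mu$, and $\beta$ with $\beta'<0$ for which $\mathcal E$ has a local minimizer with $\kappa>0$ and exactly $\omega+3$ peaks.*

Versions for nonconvex equilibria and for $c_0\neq0$ are given in Theorem 3.5.

The scalar results cited above are proved by cutting the translation mode at its zeros. Here the translation mode $(\kappa,\rho_s)$ need not vanish anywhere. One can repair a cut by a rigid rotation, but if $\lambda\neq0$ this creates terms without a sign. The key step is to rotate the tangent by a multiple of the bending moment instead. The second variation then becomes diagonal, and each interval on which the stiffness grows together with $|m|$ contributes a negative direction.

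Stability is the relevant notion for the flow.

**Theorem 1.3 (Generic asymptotic behavior).** *For arbitrary $\beta,\mu,c_0,\nu,\omega$, the initial data whose solution converges in $C^1$ to an unstable equilibrium form a meagre subset of $\mathcal M$.*

*In particular, let $c_0=0$ and $\omega\ge1$, and let $\beta$ be real analytic and satisfy (H). Then for all initial data with $\kappa>0$ outside a meagre set, the solution converges to a stable equilibrium with $\kappa>0$ and at most $\omega+3$ peaks. For $\omega=1$, the limit has all properties in Theorem 1.2(2).*

Thus a generic convex wire never converges to one of the polygonal states computed in [5]. One might expect further symmetry, at least for global minimizers. This fails.

**Theorem 1.4 (Minimizers).** *Let $c_0=0$ and $\omega=1$.*

1. *For every $\beta$, $\mu$, and $\nu$, all minimizers of $\mathcal E$ on $\mathcal A$ are strictly convex.*
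2. *There are $L$, $\nu$, $\mu$, and $\beta$ with $\beta'<0$ for which a minimizer is not invariant under any nontrivial isometry of the plane.*

We do not obtain a list of all stable equilibria for a given law. For instance, it remains open whether the bound four can be lowered to two for $\beta(x)=e^x$.

Section 2 collects facts about equilibria and proves Theorem 1.4(1). Section 3 contains the index estimates and Section 4 treats the flow. The examples for Theorems 1.2(3) and 1.4(2) are constructed in Section 5.

## 2. The static problem

### 2.1. The Euler–Lagrange equations and the second variation

Minimizers exist and equilibria are smooth [5, Section 2.2]. We abbreviate $\beta=\beta(\rho)$, $\beta'=\beta'(\rho)$, and $\beta_s=\beta'\rho_s$. An equilibrium solves
$$m_s=\lambda\cdot N,\qquad \mu\rho_{ss}=\frac{\beta'}{2\beta^2}\,m^2+\lambda_\rho. \tag{2.1}$$
In particular, $m_{ss}=-\kappa\,\lambda\cdot T$.

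The tangent space of $\mathcal A$ is
$$\mathcal T=\Big\{\xi=(v,\sigma)\in H^1(\mathbb T;\mathbb R^2):\ \int vN\,ds=0,\ \int\sigma\,ds=0\Big\},$$
and the constrained second variation is
$$Q(\xi)=\int\Big(\beta v_s^2+2\beta'(\kappa-c_0)v_s\sigma+\tfrac12\beta''(\kappa-c_0)^2\sigma^2+\mu\sigma_s^2-(\lambda\cdot T)v^2\Big)ds .$$
The *Morse index* is the largest dimension of a subspace of $\mathcal T$ on which $Q$ is negative definite.

Set $\dot m=\beta v_s+\beta'(\kappa-c_0)\sigma$ and
$$\mathcal J\xi=\Big(-\dot m_s-(\lambda\cdot T)v,\ \ -\mu\sigma_{ss}+\beta'(\kappa-c_0)v_s+\tfrac12\beta''(\kappa-c_0)^2\sigma\Big).$$
If $\xi$ is smooth on each of finitely many intervals $I_j$ partitioning $\mathbb T$, integration by parts gives
$$Q(\xi)=\sum_j\Big(\int_{I_j}\xi\cdot\mathcal J\xi\,ds+\big[\dot m\,v+\mu\sigma_s\sigma\big]_{\partial I_j}\Big). \tag{2.2}$$
Differentiating (2.1) shows that the translation mode $X=(\kappa,\rho_s)$ satisfies
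$$\dot m=m_s,\qquad \mathcal JX=0. \tag{2.3}$$

**Lemma 2.1.** *Under (H), an equilibrium with nonconstant density has $\beta'(\rho)\neq0$ everywhere.*

*Proof.* We may assume that $x_0$ is finite. If $\lambda_\rho>0$, then (2.1) at a maximum point of $\rho$ gives $\beta'(\max\rho)<0$, so $\rho<x_0$. Similarly, $\lambda_\rho<0$ gives $\rho>x_0$. If $\lambda_\rho=0$, testing (2.1) with $\rho-x_0$ gives $\int\rho_s^2\,ds\le0$, which is excluded. ∎

### 2.2. Convexity

**Lemma 2.2.** *For an equilibrium with $c_0=0$, the functions $m$ and $m_s$ have no common zero. In particular, $\kappa\ge0$ implies $\kappa>0$. If the curve is embedded, it is strictly convex.*

*Proof.* The pair $(\theta,m)$ solves $\theta_s=m/\beta(\rho(s))$ and $m_s=\lambda\cdot N(\theta)$. At a common zero of $m$ and $m_s$, uniqueness for this system forces $\theta$ to be constant. This is impossible for a closed curve.

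Now let the curve be embedded and positively oriented. If $\lambda=0$, then $m$ is a positive constant. Otherwise, (2.1) shows that $m$ is the restriction to $\gamma$ of a nonconstant affine function on $\mathbb R^2$. Its minimum is attained where $\gamma$ touches a support line, and there $\kappa\ge0$. Hence $m\ge0$ everywhere. ∎

The next proof uses the flip of a polygonal arc from [14], adapted to smooth curves.

*Proof of Theorem 1.4(1).* An energy bound controls $\|\rho\|_\infty$, then $\|\kappa\|_{L^2}$, and hence $|\omega|$. So there is a minimizer $(\theta,\rho)$ among all rotation indices. We show that every such minimizer has $\omega=\pm1$ and nowhere vanishing curvature. Since reflections reverse $\omega$ and preserve $\mathcal E$, this proves the claim.

Suppose that two distinct points $s_1,s_2\in\mathbb T$ have the same tangent line. Reflect the arc between them in this line and keep $\rho$. The result is a closed $H^2$ curve with the same length, mass, and energy. It is again a minimizer, hence smooth. Its curvature is $-\kappa$ on the arc and $\kappa$ elsewhere. Therefore $\kappa(s_1)=\kappa_s(s_1)=0$, contradicting Lemma 2.2.

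Consequently, for each $e\in S^1$ the function $\gamma\cdot e$ has a unique maximum point $s(e)$, which depends continuously on $e$. We have $T(s(e))=\pm e^\perp$, with a fixed sign by continuity. Thus $s\colon S^1\to\mathbb T$ is continuous and injective, hence a homeomorphism, and so is $T\colon\mathbb T\to S^1$. It follows that $\theta$ is monotone and $\omega=\pm1$. Lemma 2.2 gives $\kappa\neq0$. ∎

## 3. Peaks and the Morse index

Throughout this section, $(\theta,\rho)$ is an equilibrium with nonconstant density and $n$ peaks. The components of $\{\rho_s\neq0\}$ are called *nodal intervals*.

### 3.1. Equilibria without force

This case follows from the classical cutting argument. Compare also the cut-and-paste constructions in [12].

**Proposition 3.1.** *If $\lambda=0$, then $\operatorname{ind}\ge2n-4$, for arbitrary $\beta$, $c_0$, and $\omega$.*

*Proof.* The moment $m$ is constant, so $\rho$ is a periodic solution of an autonomous equation $\rho_{ss}=f(\rho)$. It has $2n$ critical points $s_i$, all nondegenerate. The pair $(\kappa,\rho)$ takes the same value at all maxima, and the same value at all minima.

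Choose numbers $\epsilon_i$ whose sum over the maxima and whose sum over the minima both vanish. Then there are step functions $\tau$ and $d$ on $\mathbb T$ with jumps $\epsilon_i$ and $-\kappa(s_i)\epsilon_i$ at $s_i$. We normalize them to vanish on one fixed nodal interval. The field
$$\xi=(v,\sigma)=\tau X+d\,(1,0)$$
is continuous, and $\int\sigma\,ds=-\sum_i\epsilon_i\rho(s_i)=0$. On each nodal interval we have $\dot m=0$ and $\mathcal J\xi=0$, and $\sigma$ vanishes at the endpoints. By (2.2), $Q(\xi)=0$.

Imposing the two conditions $\int vN\,ds=0$ leaves a subspace $Z\subset\mathcal T$ of dimension at least $2n-4$ on which $Q$ vanishes. Elements of the kernel of $Q|_{\mathcal T}$ are smooth, whereas $\sigma_s$ jumps by $\epsilon_i\rho_{ss}(s_i)$ at $s_i$. So $Z$ meets the kernel only in $0$.

If $\xi\in Z$ has no component in the negative eigenspace of $Q|_{\mathcal T}$, then $Q(\xi)=0$ forces $\xi$ to lie in the kernel. Hence the projection of $Z$ to the negative eigenspace is injective. ∎

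### 3.2. Equilibria with force

In this subsection we assume (H), $\lambda\neq0$, and that either $c_0=0$ or $\kappa$ has no zero.

**Lemma 3.2.** *The functions $mm_s$ and $\rho_s$ have finitely many zeros.*

*Proof.* At a zero of $m_s=\lambda\cdot N$ we have $\lambda\cdot T\ne0$. We also have $\kappa\neq0$ there, by assumption or by Lemma 2.2. Hence $m_{ss}\neq0$, and all zeros of $mm_s$ have finite order. Differentiating (2.1) gives
$$\mu\rho_{sss}=c(s)\rho_s+\beta'\beta^{-2}mm_s$$
with a smooth function $c$. Since $\beta'\neq0$ by Lemma 2.1, the function $\rho_s$ cannot vanish to infinite order either. ∎

Let $\ell$ be the number of local minima of $m^2$. We call a nodal interval *unfavorable* if $\beta_s\,mm_s\ge0$ on it. On such an interval the stiffness and $|m|$ increase or decrease together. Let $p$ be the number of unfavorable intervals.

**Lemma 3.3.** *We have $p\ge n-\ell$.*

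*Proof.* By Lemma 2.1, $\beta(\rho)$ has $n$ local maxima. Let $s_i$ be one of them, and suppose that it is not a local minimum of $m^2$. Then $m^2$ decreases as we leave $s_i$ in at least one direction. Let $I$ be the adjacent nodal interval in that direction.

The stiffness decreases along $I$ as we move away from $s_i$. So either $I$ is unfavorable, or it contains a local minimum of $m^2$. Different maxima give different intervals, because the stiffness is strictly monotone on each. Each local minimum of $m^2$ therefore accounts for at most one of the $n$ maxima. ∎

**Proposition 3.4.** *We have $\operatorname{ind}\ge p-4$. If $c_0=0$, then $\operatorname{ind}\ge p-3$.*

*Proof.* Cut $\mathbb T$ at a zero $s_0$ of $\rho_s$, and list the nodal intervals $I_j$ in $[s_0,s_0+L]$.

*Step 1: A second variation field.* Let $\phi$ be a positive solution on $[s_0,s_0+L]$ of
$$\kappa\,\phi_s=(\kappa-c_0)\frac{\beta_s}{\beta}\,\phi. \tag{3.1}$$
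If $c_0=0$, we take $\phi=\beta$. Otherwise $\kappa\ne0$, and (3.1) is a regular linear equation. Set $Y=(\phi\kappa,0)$. For $c_0=0$ this is the field $(m,0)$.

By (3.1), $(\phi\kappa)_s=\phi m_s/\beta$, so $Y$ has $\dot m=\phi m_s$. Using $m_{ss}=-\kappa\,\lambda\cdot T$, we find
$$\mathcal JY=m_s\Big(-\phi_s,\ (\kappa-c_0)\frac{\beta'}{\beta}\,\phi\Big).$$
Another application of (3.1) gives
$$X\cdot\mathcal JY=0,\qquad Y\cdot\mathcal JY=-\frac{\phi^2}{\beta^2}\,\beta_s\,mm_s. \tag{3.2}$$

*Step 2: Gluing.* Choose numbers $g_j$ that vanish unless $I_j$ is unfavorable. Let $\psi$ be the continuous function with $\psi(s_0)=0$ and $\psi_s=g_j\phi_s$ on $I_j$. We impose the linear condition
$$\psi(s_0+L)=0. \tag{3.3}$$
On $I_j$, the function $\tau_j:=g_j\phi-\psi$ is constant. Define
$$\xi=(v,\sigma):=g_jY-\tau_jX=(\psi\kappa,\,-\tau_j\rho_s)\quad\text{on }I_j .$$
Then $\xi\in H^1(\mathbb T;\mathbb R^2)$, since $\rho_s$ vanishes at all endpoints.

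By (2.3), $\xi$ has $\dot m=\psi m_s$. The boundary expression in (2.2) thus equals $\psi^2\kappa m_s$ at each endpoint. It is continuous on $\mathbb T$, so the boundary terms cancel. From (2.3) and (3.2) we obtain
$$Q(\xi)=-\sum_jg_j^2\int_{I_j}\frac{\phi^2}{\beta^2}\,\beta_s\,mm_s\,ds. \tag{3.4}$$
By Lemma 3.2, this is negative whenever $(g_j)\neq0$.

There are $p$ parameters. Condition (3.3) and the requirement $\xi\in\mathcal T$ amount to four linear equations. Hence $\operatorname{ind}\ge p-4$.

*Step 3: One condition is redundant if $c_0=0$.* In this case (2.1) gives
$$\kappa m_s=\big(\tfrac12\beta\kappa^2+\tfrac\mu2\rho_s^2-\lambda_\rho\rho\big)_s .$$
Since $v=g_jm-\tau_j\kappa$ on $I_j$ and $\rho_s=0$ on $\partial I_j$, we get
$$\lambda\cdot\int vN\,ds=\int v\,m_s\,ds=\sum_j\Big[\tfrac12\psi\beta\kappa^2+\lambda_\rho\tau_j\rho\Big]_{\partial I_j}=-\lambda_\rho\int\sigma\,ds .$$
As $\lambda\ne0$, one of the two closure conditions follows from (3.3) and $\int\sigma\,ds=0$. ∎

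### 3.3. The bound on the number of peaks

Combining Lemma 3.3 and Proposition 3.4 gives the following estimates.

**Theorem 3.5.** *Assume (H). Consider an equilibrium with $\lambda\neq0$ and $n\geq1$ peaks, and let $\ell$ be the number of local minima of $m^2$.*

1. *If $c_0=0$, then $\operatorname{ind}\ge n-\ell-3$.*
2. *If $c_0$ is arbitrary and $\kappa>0$, then $\operatorname{ind}\ge n-\ell-4\ge n-2\omega-4$.*

For the last inequality, note that $\kappa>0$ implies that $m_s=\lambda\cdot N$ has exactly $2\omega$ zeros. Every local maximum of $m^2$ is one of them, so $\ell\le2\omega$. Together with Proposition 3.1, this shows that stable strictly convex wires have at most six peaks for any spontaneous curvature.

*Proof of Theorem 1.2(1) and (2).* By Lemma 2.2, $\kappa>0$ and $m>0$. Part (1) is trivial for constant density. If $\lambda=0$, it follows from Proposition 3.1. If $\lambda\neq0$, then $m_s$ has exactly $2\omega$ zeros, all simple. So $\ell=\omega$, and Theorem 3.5(1) applies.

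Now consider a stable embedded equilibrium, so that $\omega=1$ and $n\le4$.

Suppose it has a mirror symmetry. By Proposition 3.1 we may assume that $\lambda\neq0$ and $\rho$ is nonconstant. The symmetry acts as a reflection of $\mathbb T$ that preserves $\rho$ and $m$, so it permutes the unfavorable intervals. It fixes none of them, since its fixed points are zeros of $\rho_s$. Thus $p$ is even. Proposition 3.4 gives $p\le2$, and Lemma 3.3 gives $n\le3$.

Suppose it has a $k$-fold rotational symmetry. Then $m_s=\lambda\cdot N$ is $L/k$-periodic, so $\lambda$ is invariant under the rotation by $2\pi/k$. Hence $\lambda=0$. If $\rho$ is constant, so is $\kappa$. Otherwise $n$ is a positive multiple of $k$, and Proposition 3.1 gives $n=k=2$. ∎

## 4. Asymptotic behavior

We follow the strategy known for semilinear parabolic equations, which combines invariant cones with backward uniqueness [8, Chapters 6 and 7]. Since (1.2) is quasilinear and constrained, we give the details.

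In this section, $\|\cdot\|$ is the $L^2$-norm and $u=(\theta,\rho)$. Let $\mathcal H_u$ be the kernel of $D\mathcal G(u)$ in $L^2(\mathbb T;\mathbb R^2)$, and let $P_u$ be the orthogonal projection onto it. Then (1.2) reads
$$u_t=F(u):=-P_u\nabla\mathcal E(u).$$
The map $F$ is defined whenever $\theta$ is nonconstant, also outside $\mathcal A$, and satisfies $D\mathcal G(u)F(u)=0$. By (1.2) and (1.3), $DF(u)$ is a bounded operator $H^1\to H^{-1}$ that depends continuously on $u\in C^1$. At an equilibrium, $DF(u)=-P_u\mathcal J$.

### 4.1. Solutions near an unstable equilibrium

Let $u_*$ be an unstable equilibrium and let $P=P_{u_*}$. Split $w\in\mathcal H_{u_*}$ as $w=w_-+w_+$ according to the negative and nonnegative eigenspaces of $Q$. The negative space is nontrivial and finite-dimensional, and $Q(w_-)\le-\delta\|w_-\|^2$ for some $\delta>0$.

**Lemma 4.1.** *Let $B$ be a sufficiently small closed $C^1$-ball around $u_*$. If two solutions $u,\tilde u$ with data in $\mathcal M$ stay in $B$ for all $t\ge t_0$, then $w=P(\tilde u-u)$ satisfies*
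$$\|w_-(t_0)\|\le\|w_+(t_0)\| .$$

*Proof.* Let $z=\tilde u-u$, and let $\varepsilon$ denote quantities that tend to zero with the radius of $B$. Since $\mathcal G(\tilde u)=\mathcal G(u)$, we have $\|z-w\|_{H^1}\le\varepsilon\|z\|$. The continuity of $DF$ then gives
$$w_t=-P\mathcal Jw+R,\qquad \|R\|_{H^{-1}}\le\varepsilon\|w\|_{H^1}.$$
For $D=\|w_-\|^2-\|w_+\|^2$, it follows that
$$\tfrac12D'-\tfrac\delta2D\ \ge\ \tfrac\delta2\|w_-\|^2+\tfrac\delta2\|w_+\|^2+Q(w_+)-\varepsilon\|w\|_{H^1}^2 .$$
By Gårding's inequality and $Q(w_+)\ge0$, the first three terms on the right control $\|w\|_{H^1}^2$. Hence $D'\ge\delta D$ if $B$ is small. Since $D$ is bounded, $D(t_0)\le0$. ∎

### 4.2. The linearized flow

Let $u$ be the solution with datum $u_0\in\mathcal M$, and fix $t_0>0$. Let $U\colon L^2\to L^2$ be the solution operator of $z_t=DF(u(t))z$ from time $0$ to time $t_0$.

**Lemma 4.2.** *The image $U\mathcal H_{u_0}$ is a dense subspace of $\mathcal H_{u(t_0)}$.*

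*Proof.* We can write
$$DF(u(t))z=(Az_s)_s+B_1z_s+B_0z,\qquad A=\operatorname{diag}(\beta(\rho),\mu).$$
Here $B_1$ is a matrix function of class $C^1$ in $s$, and $B_0$ is a bounded operator on $L^2$. The nonlocal terms are included in $B_0$ after an integration by parts. These bounds, and a bound on $A_t$, are uniform on $[0,t_0]$ by Theorem 1.1.

The time-reversed adjoint equation therefore has the form
$$y_t=(\tilde Ay_s)_s+\tilde By,\qquad \|\tilde By\|\le C\|y\|_{H^1}.$$
It has the backward uniqueness property [11]. Indeed, as long as $y\neq0$, the quotient $\Lambda=\langle\tilde Ay_s,y_s\rangle/\|y\|^2$ satisfies
$$\Lambda'\le C(1+\Lambda),\qquad(\log\|y\|)'\ge-C(1+\Lambda),$$
so $y$ cannot vanish in finite time. Thus $U^*$ is injective, and $U$ has dense range.

Differentiating the identity $D\mathcal G(u)F(u)=0$ shows that $D\mathcal G(u(t))z(t)$ is constant in time. In particular, $U\mathcal H_{u_0}\subset\mathcal H_{u(t_0)}$. If $Uz_j\to y\in\mathcal H_{u(t_0)}$, then $D\mathcal G(u_0)z_j\to0$. Hence $z_j-P_{u_0}z_j\to0$ and $UP_{u_0}z_j\to y$. ∎

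*Proof of Theorem 1.3.* For each unstable equilibrium $u_*$, fix an eigenfunction $e$ of $Q$ with negative eigenvalue. Choose the ball $B$ of Lemma 4.1 so small that, in addition,
$$\|(PP_ue)_-\|>\|(PP_ue)_+\|\quad\text{for all }u\in B. \tag{4.1}$$
Since $C^1$ is separable, countably many of these balls suffice for their interiors to cover all unstable equilibria. For each of them and each integer $t_0\geq1$, consider the closed set
$$S=\{u_0\in\mathcal M:\ u(t)\in B\text{ for all }t\ge t_0\}.$$
Every datum converging to an unstable equilibrium belongs to one of these countably many sets. It suffices to show that $S$ has empty interior.

Suppose that $u_0$ is an interior point, and let $z_0\in\mathcal H_{u_0}$ be smooth. By the implicit function theorem, there is a curve $u_0^h$ in $\mathcal M$ through $u_0$ with velocity $z_0$.

The quotients $(u^h-u)/h$ solve linear equations whose operators converge to $DF(u(t))$ as maps $H^1\to H^{-1}$, uniformly on $[0,t_0]$. By the standard energy estimate, $(u^h-u)(t_0)/h\to Uz_0$ in $L^2$. Lemma 4.1 now gives
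$$\|(PUz_0)_-\|\le\|(PUz_0)_+\| .$$
By Lemma 4.2, the same inequality holds with $Uz_0$ replaced by any element of $\mathcal H_{u(t_0)}$. This contradicts (4.1) and proves the first assertion.

For the second assertion, the solution converges by Theorem 1.1, and its limit has $\kappa\ge0$. Outside a meagre set of data the limit is stable. Lemma 2.2 and Theorem 1.2 complete the proof. ∎

## 5. Sharpness and loss of symmetry

Both examples are nearly circular wires with three material phases. We first reduce the energy to a scalar functional and then pass to a sharp interface limit. Throughout, $c_0=0$, $\omega\ge1$, $L=2\pi\omega$, and $|\nu|<1$. We write
$$\hat f=\int f(s)e^{is}\,ds .$$

### 5.1. Reduction to three phases

**Lemma 5.1.** *Let $\alpha\in C(\mathbb T)$ with $\|\alpha-1\|_\infty\le\eta$ and $\eta$ small. Among closed curves of length $L$ and rotation index $\omega$,*
$$\min\ \frac12\int\frac{\kappa^2}{\alpha}\,ds=\frac{L^2}{2\int\alpha\,ds}+\frac{|\hat\alpha|^2}{L}+O(\eta^3).$$
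*Every minimizer satisfies $\|\kappa-1\|_{L^2}=O(\eta)$.*

*Proof.* Put $f=\kappa-L\alpha/\int\alpha\,ds$. Since $\int f\,ds=0$, for every positive $\alpha$ we have
$$\frac12\int\frac{\kappa^2}\alpha\,ds=\frac{L^2}{2\int\alpha\,ds}+\frac12\int\frac{f^2}\alpha\,ds. \tag{5.1}$$
Comparison with the circle shows that a minimizer has $\|f\|_{L^2}=O(\eta)$. Hence, after a rotation, $\theta=s+v$ with $\|v\|_{H^1}=O(\eta)$.

Expanding $\int e^{i\theta}ds=0$ gives $\hat v=O(\eta^2)$. Thus $\hat\kappa=O(\eta^2)$ and $\hat f=-\hat\alpha+O(\eta^2)$. Bessel's inequality $\int f^2ds\ge\frac2L|\hat f|^2$ yields the lower bound.

For the upper bound, take $f=-\frac2L\operatorname{Re}(\overline{\hat\alpha}\,e^{is})$. The resulting curve is closed up to an error $O(\eta^2)$. By the inverse function theorem, we can close it by adding $O(\eta^2)$ multiples of $\cos s$ and $\sin s$ to $\theta$. This changes (5.1) by $O(\eta^3)$. ∎

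Let $a_+,a_-,\delta>0$. Choose a smooth $W\ge0$ whose zeros are $-1,0,1$, with $W''>0$ at these points, $W(x)=x^2$ for $|x|\ge2$, and
$$2\int_{-1}^0\sqrt{2W}\,dx=a_-,\qquad 2\int_0^1\sqrt{2W}\,dx=a_+ .$$
Choose a smooth bounded $b\ge0$ with $b(\pm1)=0$ and $b(0)=\delta$. Set $V_\varepsilon=W/\varepsilon+b$. On scalar functions $u$ with mean $\nu$, consider
$$G_\varepsilon(u)=\int\Big(\frac\varepsilon2u_s^2+V_\varepsilon(u)\Big)ds+\frac{|\hat u|^2}L .$$

We use the Modica–Mortola theorem with a mass constraint [1, 13]. As $\varepsilon\to0$, families with bounded $G_\varepsilon$ are precompact in $L^1$, and $G_\varepsilon$ Γ-converges in $L^1$ to
$$G_0(u)=a_-n_-+a_+n_++\delta\,|\{u=0\}|+\frac{|\hat u|^2}L .$$
Here $u$ is a step function with values in $\{-1,0,1\}$, and $n_\pm$ is the number of arcs forming $\{u=\pm1\}$. The terms $\int b(u)\,ds$ and $|\hat u|^2$ are continuous perturbations. All these functionals are invariant under isometries of $\mathbb T$.

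The next lemma follows the method of Kohn and Sternberg [9]. Given a step function $u_*$, let $\mathcal O$ be its orbit under the isometries of $\mathbb T$. For $r\in(0,\infty]$, let $K$ be the set of functions with mean $\nu$ and $L^1$-distance at most $r$ from $\mathcal O$.

**Lemma 5.2.** *Assume that the minimizers of $G_0$ on $K$ are exactly the elements of $\mathcal O$. Then for small $\varepsilon$ there are critical points $u_\varepsilon$ of $G_\varepsilon$, with $u_\varepsilon\to u_*$ in $L^1$ as $\varepsilon\to0$, that have the following property.*

*Each $u_\varepsilon$ is a $C^1$-limit of densities of local minimizers of $\mathcal E$ with $\kappa>0$, for a suitable sequence of diffusivities and of stiffnesses with $\beta'<0$. If $r=\infty$, these are global minimizers.*

*Proof.* By Γ-convergence, the minimizers of $G_\varepsilon$ on $K$ approach $\mathcal O$. Fix $\varepsilon$ so small that they all lie in the interior of $K$, and let $M=\min_KG_\varepsilon$. Fix
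$$R\ge2+\sqrt{2L(M+1)/\varepsilon}.$$
Every $u$ with mean $\nu$ and $\frac\varepsilon2\int u_s^2\,ds\le M+1$ then satisfies $|u|\le R$.

*Step 1: Choice of the model.* For small $\eta>0$, choose a smooth function $\alpha$ on $\mathbb R$ with $\alpha'>0$ and $0<\alpha\le1+(R+1)\eta$, such that
$$\alpha(x)=1+\eta x-2\eta^2V_\varepsilon(x)\ \text{ for }|x|\le R,\qquad \alpha(x)\le1+\eta x\ \text{ for }x\ge-\tfrac1{2\eta}.$$
This is possible because $V_\varepsilon\ge0$ and $V_\varepsilon(\pm R)>0$. Set $\beta=1/\alpha$ and $\mu=\varepsilon\eta^2$. By Lemma 5.1, uniformly for $|\rho|\le R$ with mean $\nu$,
$$\min_\theta\mathcal E(\theta,\rho)=\frac L{2(1+\eta\nu)}+\eta^2G_\varepsilon(\rho)+O(\eta^3). \tag{5.2}$$

*Step 2: Convergence of minimizers.* By the direct method, $\mathcal E$ has a minimizer $(\theta^\eta,\rho^\eta)$ on $\{(\theta,\rho)\in\mathcal A:\rho\in K\}$. Testing with a minimizer of $G_\varepsilon$ and using (5.1), we obtain
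$$\frac{\varepsilon\eta^2}2\int(\rho_s^\eta)^2ds+\frac{L^2}{2\int\alpha(\rho^\eta)\,ds}\le\frac L{2(1+\eta\nu)}+\eta^2(M+1). \tag{5.3}$$
The bound $\alpha\le1+(R+1)\eta$ first gives $\|\rho^\eta\|_\infty=O(\eta^{-1/2})$. Hence $\alpha(\rho^\eta)\le1+\eta\rho^\eta$. Inserting this into (5.3) gives $\frac\varepsilon2\int(\rho^\eta_s)^2ds\le M+1$, so $|\rho^\eta|\le R$.

Now (5.2) yields $G_\varepsilon(\rho^\eta)\le M+O(\eta)$. Along a subsequence, $\rho^\eta$ converges uniformly to a minimizer $u_\varepsilon$ of $G_\varepsilon$ on $K$. For small $\eta$, the density $\rho^\eta$ lies in the interior of $K$, so $(\theta^\eta,\rho^\eta)$ is a local minimizer on $\mathcal A$.

*Step 3: Higher regularity.* Lemma 5.1 gives $\|\kappa m-1\|_{L^1}=O(\eta)$. Since $\int T\,ds=0$, (1.3) yields $\lambda=O(\eta)$. By (2.1), $m=1+O(\eta)$ uniformly, so $\kappa>0$. Moreover,
$$\varepsilon\eta^2\rho^\eta_{ss}=\lambda_\rho-\tfrac12\alpha'(\rho^\eta)m^2=\lambda_\rho-\tfrac\eta2+O(\eta^2).$$
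The left side has mean zero, so $\rho_{ss}^\eta$ is bounded. Hence the convergence holds in $C^1$.

Finally, we apply isometries of $\mathbb T$ to arrange $u_\varepsilon\to u_*$. ∎

### 5.2. A stable wire with $\omega+3$ peaks

*Proof of Theorem 1.2(3).* Let $\nu=0$, $a_\pm=1$, $k=7\pi/12$, and $\delta=\frac4L(1-\cos k)\sin k$. Set
$$u_*=\mathbf 1_{(0,k)}-\mathbf 1_{(-k,0)} .$$

*Step 1: Local minimality.* Let $u$ have mean zero and be $L^1$-close to $\mathcal O$. Then $n_\pm\ge1$. If $n_++n_-\ge3$, then $G_0(u)>G_0(u_*)$, since the other terms of $G_0$ are continuous.

Otherwise, $\{u=1\}$ and $\{u=-1\}$ are arcs of a common length $k'$ whose midpoints have distance $d\ge k'$. Both $k'$ and $d$ are close to $k$, and
$$G_0(u)=2+\delta(L-2k')+\frac{16}L\sin^2\frac{k'}2\,\sin^2\frac d2\ \ge\ 2+\delta(L-2k')+\frac4L(1-\cos k')^2 .$$
Equality holds only for $d=k'$. At $k'=k$, the right side has vanishing first derivative and second derivative $\frac8L(\cos k-\cos2k)>0$. Thus Lemma 5.2 applies for small $r$.

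*Step 2: The sign of the derivative between the jumps.* Since $\hat u_*=2i(1-\cos k)$, differentiating the Euler–Lagrange equation of $G_\varepsilon$ shows that $w=\partial_su_\varepsilon$ solves
$$-\varepsilon w_{ss}+V_\varepsilon''(u_\varepsilon)w=f_\varepsilon,\qquad f_\varepsilon\to-\frac4L(1-\cos k)\cos s\quad\text{uniformly}.$$
Let $J$ be an open interval on which $u_*$ is constant and $-\cos s>0$. We claim that $w$ is positive somewhere in $J$ for small $\varepsilon$.

If not, then along a sequence $u_\varepsilon$ is monotone on $J$, and hence converges locally uniformly to a zero of $W$. Take $0\le\zeta\in C_c^\infty(J)$ with $\zeta\not\equiv0$. On the support of $\zeta$ we have $V_\varepsilon''(u_\varepsilon)\ge0$ and $w\le0$, and $w\to0$ in $L^1$. Therefore
$$\int f_\varepsilon\zeta\,ds\le-\varepsilon\int w\zeta_{ss}\,ds\to0,$$
a contradiction. In the same way, $w$ is negative somewhere in $J$ if $-\cos s<0$ on $J$.

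*Step 3: Counting.* By $L^1$-convergence, $w$ takes the sign of each jump of $u_*$ somewhere near that jump. The jumps at $-k$, $0$, $k$ have signs $-$, $+$, $-$. At these points, $-\cos s$ has the opposite signs $+$, $-$, $+$.

Each jump thus adds two sign changes to the $2\omega$ sign changes of $-\cos s$. For small $\varepsilon$, there are $2\omega+6$ cyclically ordered points at which $w$ strictly alternates in sign. This property persists under $C^1$-convergence. Hence the local minimizers of Lemma 5.2 have at least $\omega+3$ peaks, and by Theorem 1.2(1) they have exactly that many. ∎

### 5.3. A minimizer without symmetry

*Proof of Theorem 1.4(2).* Let $L=2\pi$, $\nu=-\frac12$, $\delta=d/\pi$, and $a_+=2a/\pi$, where $d,a>0$ will be chosen below. For a step function with mean $\nu$, set $q=|\{u=1\}|$. Then
$$q\in[0,\tfrac\pi2],\qquad |\{u=-1\}|=\pi+q,\qquad |\{u=0\}|=\pi-2q .$$
We take $a_-$ so large that every minimizer of $G_0$ has $n_-=1$, and we center the arc $\{u=-1\}$ at $s=0$. Up to an additive constant, $\frac\pi2G_0$ then equals
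$$g(u)=a\,n_+-dq+\tfrac14|\hat u|^2-1 .$$

*Step 1: Lower bounds.* If $n_+=0$, then $g(u)=0$.

If $n_+=1$, let $\vartheta\in[\frac\pi2+q,\pi]$ be the distance between the midpoints of the two arcs. Then $\frac14|\hat u|^2=1-\sin q\cos\vartheta$, so
$$g(u)\ge a+f_1(q)-dq,\qquad f_1(q)=\sin^2q .$$
Equality holds exactly when the arcs are adjacent.

If $n_+\ge2$, we use that $\int_{\{u=1\}}\cos s\,ds$ is largest when $\{u=1\}=\{\frac{\pi+q}2<|s|<\frac\pi2+q\}$. This gives $-\operatorname{Re}\hat u\ge4\cos\frac q2-2\cos q$, so
$$g(u)\ge2a+f_2(q)-dq,\qquad f_2(q)=\big(2\cos\tfrac q2-\cos q\big)^2-1 .$$

*Step 2: Choice of the parameters.* Both $f_1$ and $f_2$ are positive on $(0,\frac\pi2]$, and
$$f_1(q)=q^2-\frac{q^4}3+O(q^6),\qquad f_2(q)=\frac{q^2}2-\frac{q^4}{96}+O(q^6).$$
As $d\to0$, the minima $e_i=\min_{[0,\pi/2]}(f_i(q)-dq)$ therefore satisfy
$$e_1=-\frac{d^2}4-\frac{d^4}{48}+O(d^6),\qquad e_2=-\frac{d^2}2-\frac{d^4}{96}+O(d^6).$$
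Fix $d$ small. Then $0<e_1-e_2<-e_1$, and $e_1$ is attained at a unique $q_*\in(0,\frac\pi2)$. Choose $a\in(e_1-e_2,-e_1)$. Then
$$a+e_1<\min\{0,\ 2a+e_2\}.$$
So the minimizers of $G_0$ form a single orbit $\mathcal O$. Its elements take the values $-1$, $1$, $0$ on three consecutive arcs of lengths $\pi+q_*$, $q_*$, $\pi-2q_*$.

*Step 3: Absence of symmetry.* Let $u_*\in\mathcal O$. No reflection of $\mathbb T$ preserves $u_*$, since it would have to fix all three midpoints. By compactness, the same holds for all functions in an $L^1$-neighborhood of $u_*$.

Moreover, $\hat u_*\ne0$, whereas any function invariant under a nontrivial shift has $\hat u=0$. Thus no function close to $u_*$ is invariant under a nontrivial isometry of $\mathbb T$.

Lemma 5.2 with $r=\infty$ provides a global minimizer of $\mathcal E$ whose density lies in this neighborhood. Its curve is strictly convex. Any symmetry of the wire would induce an isometry of $\mathbb T$ preserving the density, so it must be the identity. ∎
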